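\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bE}{\overline{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{df}

\begin{document}

\title{On the low noise risk of misspecified least squares\\ over an arbitrary convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noisy vector is projected onto a closed convex set that need not contain its mean. Fang and Guntuboyina found the low noise limits of the misspecified risk and the excess risk when the set is polyhedral, and left the general case open. We treat all closed convex sets. Each risk has a limit for every noise distribution if and only if a lift of the set to one more dimension has a tangent cone, and the limit of the excess risk is then the statistical dimension of that cone. For standard Gaussian noise alone we give weaker conditions that are necessary and sufficient; the one for the excess risk is that a parallel surface have a mean curvature. The polyhedral formula is an upper bound for every convex set, and we determine when it is attained. Some condition cannot be avoided: for a typical convex body and a typical mean, every convex-penalized least squares estimator on the supporting hyperplane is a subsequential limit of the rescaled estimator.
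\end{abstract}

\section{Introduction}

Suppose that an unknown vector $\theta^*\in\R^n$ is observed as
\[
Y=\theta^*+\sigma Z,
\]
where $\sigma>0$ and $Z$ is a \emph{noise}, by which we always mean a zero mean random vector with $\E\norm{Z}^2<\infty$. Prior beliefs about $\theta^*$ are often expressed by a nonempty closed convex set $\C$, and $\theta^*$ is then estimated by the Euclidean projection $\hat\theta=\Pi_\C(Y)$. Isotonic regression and the constrained lasso lead to polyhedral sets. Ellipsoids, nuclear norm balls and the cone of positive semidefinite matrices are not polyhedral.

The model is \emph{misspecified} if $\theta^*\notin\C$. The estimator then targets the projection of $\theta^*$, and we write
\[
\theta_0=\Pi_\C(\theta^*),\qquad v=\theta^*-\theta_0,\qquad d=\norm{v}.
\]
Accuracy is measured by the \emph{misspecified risk} or by the \emph{excess risk}. Normalized by $\sigma^2$, these are
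\[
\bM(\sigma)=\frac{\E\norm{\hat\theta-\theta_0}^2}{\sigma^2},
\qquad
\bE(\sigma)=\frac{\E\norm{\hat\theta-\theta^*}^2-d^2}{\sigma^2}.
\]

Three results on these risks are our starting point. Let $T=\operatorname{cl}\{\alpha(\theta-\theta_0):\alpha\ge0,\ \theta\in\C\}$ be the tangent cone at $\theta_0$. For a closed convex cone $S$, let $\delta(S)=\E\norm{\Pi_S(Z)}^2$ be its (generalized) statistical dimension \cite{ALMT}. Oymak and Hassibi \cite{OH} showed that if $\theta^*\in\C$, the risk tends to $\delta(T)$ as $\sigma\downarrow0$. Bellec \cite{Bellec} showed that $\bM(\sigma)\le\bE(\sigma)\le\delta(T)$ for all $\theta^*$ and $\sigma$. Fang and Guntuboyina \cite[Theorem 3.1]{FG} proved that if $\C$ is polyhedral near $\theta_0$, then
\begin{equation}\label{eq:FG}
\lim_{\sigma\downarrow0}\bM(\sigma)=\lim_{\sigma\downarrow0}\bE(\sigma)=\delta(K),
\qquad\text{where } K=T\cap W,\quad W=v^\perp .
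\end{equation}
They also found that for a Euclidean ball the two limits differ from each other and from $\delta(K)$. They left the general case open, and expected that its answer would not involve the statistical dimension of a cone \cite[Section 5.1]{FG}.

This paper settles the general case. The answer does involve a cone, but one that lies in $\R^{n+1}$. Define the \emph{lift} of $\C$ by
\begin{equation}\label{eq:lift}
\C^\sharp=\Bigl\{(\theta-\theta_0,t)\in\R^n\times\R:\ \theta\in\C,\ t\ge\sqrt{2\inner{v,\theta_0-\theta}}\Bigr\}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, says that $\bM$ converges for every noise if and only if $\bE$ does, and that this happens if and only if the dilates $\C^\sharp/\sigma$ converge to a cone $T^\sharp$. In that case, with $(U,\tau)=\Pi_{T^\sharp}(Z,0)$,
\begin{equation}\label{eq:formula}
\lim_{\sigma\downarrow0}\bM(\sigma)=\E\norm{U}^2,
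\qquad
\lim_{\sigma\downarrow0}\bE(\sigma)=\E\norm{U}^2+\E\tau^2=\delta(T^\sharp),
\end{equation}
where $\delta(T^\sharp)$ refers to the noise $(Z,0)$. For polyhedra $T^\sharp=K\times\R_+$, which gives \eqref{eq:FG}.

Three further theorems, none of which assumes any regularity of $\C$, complete the picture. Theorem~\ref{thm:bounds} replaces Bellec's bound by a $\sigma$-dependent one that decreases to $\delta(K)$, and gives the exact condition under which \eqref{eq:FG} holds. Theorem~\ref{thm:gauss} characterizes the existence of each limit for standard Gaussian noise alone, and computes it whenever it exists. In particular $\lim\bE=n-1-dH$, where $H$ is the averaged mean curvature of the surface through $\theta^*$ parallel to $\C$. Theorem~\ref{thm:typical} shows that for a typical convex body and a typical $\theta^*$, both Gaussian risks oscillate over the whole interval $[0,n-1]$.

The closest earlier work concerns directional derivatives of $\Pi_\C$. They exist for polyhedric sets \cite{Haraux} and for second order regular sets \cite{BCS}, but not always \cite{Kruskal,Shapiro,ANV}. By a theorem of Rockafellar \cite{Rock} (see also \cite{Noll}), they exist exactly when the indicator of $\C$ is twice epi-differentiable, and our condition on $\C^\sharp$ is a geometric restatement of that property. When they exist, convergence of $\bM$ follows by dominated convergence. Brunel \cite{Brunel} expresses the limit laws of constrained $M$-estimators through these derivatives, compares the misspecified and well-specified limits, and reads the mean squared norm of the derivative as an infinitesimal statistical dimension. Thus the sufficiency half of Theorem~\ref{thm:main} rests on known theory. Our contributions are the necessity half, the conic formula, and the results that do not assume differentiability. The risk estimates of Chatterjee \cite{Chatterjee} hold for all convex sets and all $\sigma$, but their error terms are too large to identify the limit; see \cite{AlG} for a discussion in the well-specified case.

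Section~\ref{sec:background} rewrites the estimator as a penalized one. Section~\ref{sec:main} states and proves the main theorem, and Section~\ref{sec:examples} applies it. Section~\ref{sec:discussion} treats a single noise distribution, typical convex bodies, the range of the two limits, and large $\sigma$. The remaining proofs are in the appendix.

\section{Background and Notation}\label{sec:background}

Let $K_0\subseteq K$ be the tangent cone at $\theta_0$ of the face $\C\cap(\theta_0+W)$. Recall that $\inner{v,u}\le0$ for $u\in T$, and that for a closed convex cone $S$,
\begin{equation}\label{eq:cone}
\inner{z,u}\le\inner{\Pi_S(z),u}\quad(u\in S),
\qquad
\norm{\Pi_S(z)}=\max\{\inner{z,u}:u\in S,\ \norm{u}\le1\}.
\end{equation}
Closed sets converge in the sense of Painlev\'e and Kuratowski, that is, when their distance functions converge pointwise. We write $\iota_S$ for the function that is $0$ on $S$ and $\infty$ elsewhere.

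A \emph{penalty} is a lower semicontinuous convex function $f:\R^n\to[0,\infty]$ with $f(0)=0$. Let $\F$ be the set of penalties. For $f\in\F$ put
\[
\phi_f(z)=\max_{u}\bigl\{\inner{z,u}-\tfrac12\norm{u}^2-f(u)\bigr\},
\]
and let $p_f(z)$ be the maximizer. This is the least squares estimator with penalty $f$, also called the proximal map. We use two groups of standard facts.
\begin{enumerate}[(P1)]
\item (Moreau \cite{Moreau}.) The function $\phi_f$ is convex, satisfies $\phi_f\ge0=\phi_f(0)$, and has the nonexpansive gradient $p_f$. The map $f\mapsto\phi_f$ is a bijection from $\F$ onto the functions with these three properties. Also, $z-p_f(z)$ is a subgradient of $f$ at $p_f(z)$.
\item (\cite[Chapter 7]{RW}, in particular Theorems 7.6, 7.17 and 7.37.) Write $f_j\to f$ if the epigraphs converge. Equivalently, for every $u$, we have $\liminf f_j(u_j)\ge f(u)$ for all sequences $u_j\to u$, and $f_j(u_j)\to f(u)$ for some such sequence. This convergence makes $\F$ a compact metrizable space. It is equivalent to pointwise convergence $\phi_{f_j}\to\phi_f$, and hence to pointwise convergence $p_{f_j}\to p_f$.
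\end{enumerate}
The two losses attached to $f$ are
\[
m_f(z)=\norm{p_f(z)}^2,
\qquad
e_f(z)=\norm{p_f(z)}^2+2f(p_f(z))=2\inner{z,p_f(z)}-2\phi_f(z).
\]
Comparing $f(0)$ with $f(p)$ at $p=p_f(z)$ by the subgradient inequality gives
\begin{equation}\label{eq:basic}
\norm{p}^2+f(p)\le\inner{z,p}.
\end{equation}
If $f$ is infinite outside a closed convex cone $S$, then \eqref{eq:basic} and \eqref{eq:cone} give
\begin{equation}\label{eq:upper}
m_f(z)\le e_f(z)\le2\inner{z,p}-\norm{p}^2\le\norm{\Pi_S(z)}^2-\norm{p-\Pi_S(z)}^2\le\norm{z}^2 .
\end{equation}
Taking $S=\R^n$ shows, by dominated convergence, that $\E m_f(Z)$ and $\E e_f(Z)$ are continuous in $f$. Differentiating $\phi_f(sz)/s$ and $\phi_f(sz)$ in $s$ gives
\begin{equation}\label{eq:integral}
2\phi_f(z)=\int_0^1\frac{e_f(sz)}{s^2}\,ds=2\int_0^1\inner{z,p_f(sz)}\,ds .
\end{equation}

The penalties that describe our problem are
\[
f_\sigma(u)=\iota_\C(\theta_0+\sigma u)-\frac{\inner{v,u}}{\sigma},\qquad\sigma>0,
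\]
and we abbreviate $p_{f_\sigma}$ to $p_\sigma$, and likewise for $\phi$, $m$ and $e$. Expanding $\norm{\theta_0+\sigma u-\theta^*-\sigma z}^2$ shows that
\begin{gather}
p_\sigma(z)=\frac{\Pi_\C(\theta^*+\sigma z)-\theta_0}{\sigma},\qquad
\bM(\sigma)=\E m_\sigma(Z),\qquad \bE(\sigma)=\E e_\sigma(Z),\label{eq:rep}\\
\dist(\theta^*+\sigma z,\C)^2=d^2+2\sigma\inner{v,z}+\sigma^2\bigl(\norm{z}^2-2\phi_\sigma(z)\bigr).\label{eq:dist}
\end{gather}
Consequently, for $t>0$,
\begin{equation}\label{eq:scale}
p_\sigma(tz)=t\,p_{t\sigma}(z),\qquad \psi_\sigma(tz)=t^2\psi_{t\sigma}(z)\quad\text{for }\psi\in\{\phi,m,e\}.
\end{equation}

Let $\Omega$ be the set of limits of sequences $f_{\sigma_j}$ with $\sigma_j\to0$. It is nonempty and closed, and $f_\sigma$ converges if and only if $\Omega$ has one element. By compactness and continuity,
\begin{equation}\label{eq:cluster}
\text{the cluster points of $(\bM(\sigma),\bE(\sigma))$ as $\sigma\downarrow0$ are the pairs $(\E m_f(Z),\E e_f(Z))$, $f\in\Omega$.}
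\end{equation}
Finally, let $\F_W$ be the set of penalties that are infinite outside $W$. We identify them with functions on $W$. For $f\in\F_W$, the quantities $p_f(z)$ and $\phi_f(z)$ depend on $z$ only through $\Pi_W(z)$.

\section{Main theorem: low noise limit for closed convex sets}\label{sec:main}

The following theorem says exactly when the low $\sigma$ limits exist for all noises, and what they are.

\begin{theorem}[Low noise limit of risk for convex sets]\label{thm:main}
Let $\C\subseteq\R^n$ be a nonempty closed convex set and let $\theta^*\in\R^n$. The following are equivalent.
\begin{enumerate}[(a)]
\item For every noise, $\bM(\sigma)$ converges as $\sigma\downarrow0$.
\item For every noise, $\bE(\sigma)$ converges as $\sigma\downarrow0$.
\item The sets $\C^\sharp/\sigma$ converge to a set $T^\sharp$ as $\sigma\downarrow0$.
\item The one-sided directional derivative $\Pi_\C'(\theta^*;z)$ exists for every $z\in\R^n$.
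\end{enumerate}
If they hold, then $T^\sharp$ is a closed convex cone and the limits are given by \eqref{eq:formula}. Moreover $U=\Pi'_\C(\theta^*;Z)$ and $\delta(T^\sharp)=\E\inner{Z,U}$.

If they fail, then neither $\bM$ nor $\bE$ converges for an open dense set of noise distributions, in the $2$-Wasserstein topology.
\end{theorem}

The reason for the lift is the identity
\[
\norm{\theta-\theta^*}^2-d^2=\norm{\theta-\theta_0}^2+2\inner{v,\theta_0-\theta}.
\]
It shows that the excess loss of $\theta$ is the squared norm of the lowest point of $\C^\sharp$ above $\theta-\theta_0$. In fact the excess risk is the ordinary risk of a \emph{well-specified} problem, in which the mean is $0$, the noise is $(Z,0)$ and the constraint set is $\C^\sharp$. The price is that $\C^\sharp$ need not be convex, so it need not be approximable by a cone. Condition (c) is the classical requirement of Chernoff \cite{Chernoff} (see also \cite{Geyer}) applied to $\C^\sharp$. The gap $\E\tau^2$ between the two limits is the part of the risk carried by the added coordinate.

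The next theorem describes what remains of \eqref{eq:FG} for an arbitrary convex set.

\begin{theorem}[The polyhedral formula for general sets]\label{thm:bounds}
Let $\C$, $\theta^*$ and the noise be arbitrary.
\begin{enumerate}[(i)]
\item For every $\sigma>0$,
\[
\bM(\sigma)\le\E\norm{\Pi_T(Z+v/\sigma)}^2,
\qquad
\bE(\sigma)\le\inf_{0\le\epsilon<1}\frac{\E\norm{\Pi_T(Z+\epsilon v/\sigma)}^2}{1-\epsilon^2}.
\]
Both bounds are at most $\delta(T)$, and both decrease to $\delta(K)$ as $\sigma\downarrow0$.
\item We have $\delta(K_0)\le\liminf_{\sigma\downarrow0}\bM(\sigma)\le\limsup_{\sigma\downarrow0}\bE(\sigma)\le\delta(K)$.
\item Formula \eqref{eq:FG} holds under the following flatness condition: for each $u\in K$ there are $\theta_\sigma\in\C$ with
\begin{equation}\label{eq:flat}
\theta_\sigma=\theta_0+\sigma u+o(\sigma),\qquad\inner{v,\theta_\sigma-\theta_0}=o(\sigma^2).
\end{equation}
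Conversely, if either risk tends to $\delta(K)$ for one noise with full support, then this condition holds.
\end{enumerate}
\end{theorem}

If $\theta^*\in\C$, or if $\C$ agrees with $\theta_0+T$ near $\theta_0$, then $K_0=K$. So (ii) contains the limit theorems of \cite{OH} and \cite{FG}, and it shows that $T$ need not be polyhedral in the latter. The equality $K_0=K$ is the polyhedricity condition of \cite{Haraux}. Taking $\C=\theta_0+T$ shows that $\delta(K)$ is the best limiting upper bound in terms of $T$ and $v$. Part (i) supplies a $\sigma$-dependent bound of the kind requested in \cite[Section 5.1]{FG}.

The drop in risk under misspecification, proved for polyhedra in \cite[Lemma 3.4]{FG}, also extends to all convex sets. Let $v\ne0$. For $z\in T$ we have $\norm{\Pi_T(z)}^2-\norm{\Pi_K(z)}^2=\dist(z,K)^2\ge\dist(z,T^c)^2$, because $K$ lies in the closure of the complement $T^c$. Hence
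\[
\limsup_{\sigma\downarrow0}\bE(\sigma)\le\delta(T)-\E\dist(Z,T^c)^2,
\]
uniformly over all $\theta^*\notin\C$ that project to $\theta_0$.

\subsection{Proof of Theorem~\ref{thm:main}}

Necessity rests on the following lemma, which says that either risk determines the penalty. It is proved in Appendix~\ref{app:main}. For the misspecified risk it uses the principle that a convex function with a minimum is determined, up to a constant, by the norm of its gradient. That principle and its gradient flow proof are due to Boulmezaoud, Cieutat and Daniilidis \cite{BCD}; see \cite{PSV,Vilches,DST} for extensions, including to proximal maps and to convergence.

\begin{lemma}[Key lemma]\label{lem:key}
Let $f,g\in\F$ be distinct. Then $\E m_f(Z)\ne\E m_g(Z)$ for some noise $Z$ that takes two values. The same is true with $e$ in place of $m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
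We have $\C^\sharp/\sigma=\{(u,t):t\ge0,\ t^2/2\ge f_\sigma(u)\}$. The homeomorphism $(u,t)\mapsto(u,t^2/2)$ of $\R^n\times\R_+$ carries this set onto the epigraph of $f_\sigma$. So (c) holds if and only if $\Omega$ has one element. By \eqref{eq:rep} and (P2), the same is true of (d).

Suppose that $\Omega=\{f\}$. Then (a) and (b) follow from \eqref{eq:cluster}, and
\[
T^\sharp=\{(u,t):t\ge0,\ t^2\ge2f(u)\}.
\]
A limit of dilates is invariant under dilation, so $T^\sharp$ is a closed cone. Its part with $t>0$ is generated by the convex slice $\{f\le1/2\}\times\{1\}$, and is dense in $T^\sharp$. Hence $T^\sharp$ is convex. Projecting $(z,0)$ onto $T^\sharp$ amounts to minimizing $\norm{z-u}^2+2f(u)$, so
\[
\Pi_{T^\sharp}(z,0)=\Bigl(p_f(z),\sqrt{2f(p_f(z))}\Bigr).
\]
The first component is $\lim p_\sigma(z)=\Pi'_\C(\theta^*;z)$ and has squared norm $m_f(z)$. The whole vector has squared norm $e_f(z)$. This proves \eqref{eq:formula}. Since $T^\sharp$ is a convex cone, $\norm{\Pi_{T^\sharp}(z,0)}^2=\inner{z,p_f(z)}$, which gives $\delta(T^\sharp)=\E\inner{Z,U}$.

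Now suppose that $\Omega$ contains distinct $f$ and $g$. For a noise distribution $\mu$ put $L(\mu)=\int(m_f-m_g)\,d\mu$. By \eqref{eq:cluster}, $\bM$ diverges whenever $L(\mu)\ne0$. The integrand is continuous with quadratic growth, so $L$ is continuous in the $2$-Wasserstein topology and $\{L\ne0\}$ is open. Lemma~\ref{lem:key} provides $\mu_0$ with $L(\mu_0)\ne0$. If $L(\mu)=0$, then $L\ne0$ at the mixtures $(1-\epsilon)\mu+\epsilon\mu_0$, which tend to $\mu$ as $\epsilon\downarrow0$. So $\{L\ne0\}$ is dense. The same argument applies to $\bE$, and the intersection of the two open dense sets is open and dense. In particular (a) and (b) fail.
\end{proof}

\section{Examples}\label{sec:examples}

The noise in this section is standard Gaussian. Given a unit vector $\nu$, the hyperplane $W=\nu^\perp$ and $F\in\F_W$, let
\[
\Hyp(F)=\{x+y\nu:\ x\in W,\ y\le-F(x)\}.
\]
The following lemma, proved in Appendix~\ref{app:main}, computes limiting penalties for such sets.

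\begin{lemma}[Hypographs]\label{lem:hyp}
Let $\theta^*=d\nu$ with $d>0$, and let $\sigma_j\to0$. Let $\C_j$ be closed convex sets that agree with $\Hyp(F_j)$ in a fixed ball around $0$. Suppose that $g_j:=d\sigma_j^{-2}F_j(\sigma_j\,\cdot)\to g$ in $\F_W$. Then $\Pi_{\C_j}(\theta^*)=0$, and the penalty of $\C_j$ at noise level $\sigma_j$ converges to $g$.
\end{lemma}

\subsection{Curved boundaries}

Suppose that $\C$ agrees near $\theta_0=0$ with $\Hyp(F)$, where $F(x)=\frac12\inner{Ax,x}+o(\norm{x}^2)$ on $W$. The eigenvalues $\kappa_1,\dots,\kappa_{n-1}$ of $A$ are the principal curvatures. Lemma~\ref{lem:hyp} gives $T^\sharp=\{(u,t):u\in W,\ t\ge\sqrt{d\inner{Au,u}}\}$ and $U=(I+dA)^{-1}\Pi_W(Z)$, so
\[
\lim_{\sigma\downarrow0}\bM(\sigma)=\sum_{i=1}^{n-1}\frac1{(1+d\kappa_i)^2},
\qquad
\lim_{\sigma\downarrow0}\bE(\sigma)=\sum_{i=1}^{n-1}\frac1{1+d\kappa_i}.
\]
For the unit ball, $T^\sharp$ is a circular cone and we recover \cite[Proposition 5.1]{FG}. For the $\ell_4$ ball with $\theta^*$ on a coordinate axis, $A=0$. There \eqref{eq:FG} holds although $K_0=\{0\}$, so flatness is strictly weaker than polyhedricity.

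\subsection{Semialgebraic sets and the semidefinite cone}

Condition (d) holds at almost every $\theta^*$ by Rademacher's theorem. If $\C$ is semialgebraic, it holds at every $\theta^*$. Indeed $\sigma\mapsto p_\sigma(z)$ is then bounded and semialgebraic, and so has a limit at $0$ \cite[Chapter 3]{vdD}. Thus \eqref{eq:formula} is always valid for spectrahedra, nuclear norm balls and group lasso balls.

\begin{corollary}[Semidefinite cone]
Let $\C$ be the positive semidefinite cone in the space of symmetric matrices with the Frobenius norm. Let $\theta^*$ have eigenvalues $\lambda_i$, of which $n_+$ are positive and $n_0$ are zero. The low $\sigma$ limits of $\bM$ and $\bE$ are
\[
\binom{n_++1}{2}+n_+n_0+\frac12\binom{n_0+1}{2}
+\sum_{\lambda_i>0>\lambda_j}\Bigl(\frac{\lambda_i}{\lambda_i-\lambda_j}\Bigr)^a
\]
with $a=2$ and $a=1$ respectively.
\end{corollary}

\begin{proof}
Sun and Sun \cite{SS} computed $\Pi'_\C(\theta^*;Z)$. In an eigenbasis of $\theta^*$, it projects the block of $Z$ indexed by the zero eigenvalues onto the semidefinite cone. It multiplies every other entry $Z_{ij}$ by $((\lambda_i)_++(\lambda_j)_+)/(|\lambda_i|+|\lambda_j|)$. A self-dual cone has statistical dimension equal to half the ambient dimension \cite{ALMT}. Now evaluate $\E\norm{U}^2$ and $\E\inner{Z,U}$.
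\end{proof}

\subsection{Oscillating curvature}\label{sec:osc}

Let $\vartheta(s)=\log\log(3+1/s)$, and let $a_i^\pm:\R\to[\frac14,\frac34]$ be smooth periodic functions. Take $\theta^*=\nu$ and $\C=\Hyp(F)$, where $F(x)=\sum_{i=1}^{n-1}F_i(x_i)$ in orthonormal coordinates on $W$, and
\[
F_i(0)=F_i'(0)=0,\qquad F_i''(\pm s)=\frac{1}{a_i^\pm(\vartheta(s))}-1\quad(s>0).
\]
The boundary of $\C$ is $C^{1,1}$. For each $s>0$ we have $\vartheta(s\sigma)-\vartheta(\sigma)\to0$ as $\sigma\downarrow0$. So along any sequence $\sigma\to0$ with $a_i^\pm(\vartheta(\sigma))\to\alpha_i^\pm$, bounded convergence gives $\sigma^{-2}F_i(\pm\sigma s)\to(1/\alpha_i^\pm-1)s^2/2$, locally uniformly in $s\ge0$. By Lemma~\ref{lem:hyp}, the limiting estimator multiplies $z_i$ by $\alpha_i^+$ or $\alpha_i^-$ according to its sign. Therefore, with all functions evaluated at $\vartheta=\vartheta(\sigma)$,
\[
\bM(\sigma)=\frac12\sum_i\bigl((a_i^+)^2+(a_i^-)^2\bigr)+o(1),
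\qquad
\bE(\sigma)=\frac12\sum_i(a_i^++a_i^-)+o(1).
\]
Three choices show that a single noise distribution cannot replace ``every noise'' in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $n=2$ and $a_1^\pm=\frac12\pm\frac14\cos\vartheta$, then $\bE\to\frac12$ but $\bM$ diverges.
\item If $n=2$ and $a_1^\pm=(\frac14\pm\frac18\cos\vartheta)^{1/2}$, then $\bM\to\frac14$ but $\bE$ diverges.
\item If $n=3$, $a_1^\pm=\frac12\pm\frac14\cos\vartheta$ and $a_2^\pm=\frac12\pm\frac14\sin\vartheta$, then $\bM\to\frac9{16}$ and $\bE\to1$, but (d) fails.
\end{enumerate}
Adding coordinates with $F_i=0$ carries these examples to higher dimensions.

\section{Further discussion}\label{sec:discussion}

The results of this section are proved in Appendix~\ref{app:discussion}.

\subsection{A single noise distribution}

The last example shows that the limits can exist for a given noise when $T^\sharp$ does not. We now compute them in that situation too. Define
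\[
\df(\sigma)=\frac{\E\inner{Z,\hat\theta}}{\sigma},
\qquad
G(\sigma)=\E\norm{Z}^2-\frac{\E\dist(Y,\C)^2-d^2}{\sigma^2}.
\]
For standard Gaussian noise, $\df$ is the usual degrees of freedom of $\hat\theta$.

\begin{proposition}[Excess risk and degrees of freedom]\label{prop:df}
Let $\C$, $\theta^*$ and the noise be arbitrary. If one of $\bE(\sigma)$, $\df(\sigma)$ and $G(\sigma)$ converges as $\sigma\downarrow0$, then all three converge to the same limit $c$. In that case $c^2\le\delta(K)\liminf_{\sigma\downarrow0}\bM(\sigma)$.
\end{proposition}

For Gaussian noise the criterion can be made geometric. If $n=1$ or $\theta^*\in\C$ then \eqref{eq:FG} applies, so let $n\ge2$ and $d>0$. The point $\theta^*$ lies on the parallel surface $\{x:\dist(x,\C)=d\}$, whose tangent hyperplane there is $\theta^*+W$. Let $N=\nabla\dist(\cdot,\C)$ be the unit normal field, and let $\omega$ be uniform on the unit sphere of $W$. Put
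\begin{gather*}
H(\rho)=\frac{2(n-1)}{\rho^2}\,\E\bigl[\dist(\theta^*+\rho\omega,\C)-d\bigr],
\qquad
Q(\rho)=\frac{n-1}{\rho^2}\,\E\norm{N(\theta^*+\rho\omega)-N(\theta^*)}^2,\\
B(\rho)=\frac{n-1}{\rho^2}\,\E\norm{\Pi_\C(\theta^*+\rho\omega)-\theta_0}^2 .
\end{gather*}
When the parallel surface is smooth, $H(\rho)$ tends to the sum of its principal curvatures as $\rho\downarrow0$, and $Q(\rho)$ tends to the sum of their squares. In general we regard $\lim H(\rho)$ as an averaged mean curvature.

\begin{theorem}[Low noise limit for Gaussian noise]\label{thm:gauss}
Let $n\ge2$, let $\C$ be a nonempty closed convex set, let $\theta^*\notin\C$, and let $Z\sim N(0,I_n)$.
\begin{enumerate}[(i)]
\item $\bE(\sigma)$ converges if and only if $H=\lim_{\rho\downarrow0}H(\rho)$ exists, and then
\[
\lim_{\sigma\downarrow0}\bE(\sigma)=n-1-dH .
\]
\item $\bM(\sigma)$ converges if and only if $B(\rho)$ does, and the limits are equal. When $H$ exists, this happens if and only if $Q=\lim_{\rho\downarrow0}Q(\rho)$ exists, and then
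\[
\lim_{\sigma\downarrow0}\bM(\sigma)=n-1-2dH+d^2Q .
\]
\item If $n=2$, both risks converge if and only if the conditions of Theorem~\ref{thm:main} hold.
\end{enumerate}
\end{theorem}

The proof is a Tauberian argument in the spirit of Wiener. By Section~\ref{sec:osc}, neither limit forces the other to exist, and (iii) is false for every $n\ge3$.

\subsection{Typical convex bodies}

Every element of $\Omega$ belongs to $\F_W$ (Lemma~\ref{lem:omega}). Typically there is no other restriction. Give the space of nonempty compact convex sets the Hausdorff metric, and call a property \emph{typical} if it holds outside a meager set.

\begin{theorem}[Every penalty occurs]\label{thm:typical}
Let $n\ge2$. For a typical compact convex set $\C\subseteq\R^n$ and a typical $\theta^*\in\R^n\setminus\C$, we have $\Omega=\F_W$. That is, for every $f\in\F_W$ there is a sequence $\sigma_j\to0$ such that
\[
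\frac{\Pi_\C(\theta^*+\sigma_jz)-\theta_0}{\sigma_j}\to p_f(z)\qquad\text{for all }z\in\R^n .
\]
In particular, for every noise, the set of cluster points of each of $\bM$ and $\bE$ is $[0,\delta(W)]$.
\end{theorem}

Zamfirescu \cite{Zam} showed that the projection onto a typical convex body is nondifferentiable at typical exterior points, and we use the same Baire category method. The theorem identifies all the subsequential limits. It also shows that both outer inequalities in Theorem~\ref{thm:bounds}(ii) can be attained at once, with the extreme values $0$ and $\delta(W)$.

\subsection{The range of the two limits}

For polyhedra the two limits coincide. The next result says exactly how they can differ in \eqref{eq:formula}.

\begin{proposition}[Possible pairs of limits]\label{prop:range}
Let $k=n-1\ge1$ and $Z\sim N(0,I_n)$. Let $(\C,\theta^*)$ range over the pairs with $\theta^*\notin\C$ that satisfy the conditions of Theorem~\ref{thm:main}. Then $(m,e)=(\lim\bM,\lim\bE)$ ranges over exactly the solutions of
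\[
\frac{e^2}{k}\le m\le\min\bigl\{e,\ 2e^2,\ 2e-k+2(k-e)^2\bigr\}.
\]
\end{proposition}

Balls attain the lower bound. By Proposition~\ref{prop:df}, the inequalities $e^2/k\le m\le e$ hold whenever the two Gaussian limits exist. We do not know whether the other two do.

\subsection{High noise limit and maximum normalized risk}

The penalties $f_\sigma$ also answer two questions from \cite[Sections 5.2 and 5.3]{FG}. Let $K_\C=\{u:\theta_0+\R_+u\subseteq\C\}$ be the recession cone, called the core cone there.

\begin{proposition}[Large noise levels]\label{prop:high}
For all $\C$, $\theta^*$ and noises, $\bM(\sigma)$ and $\bE(\sigma)$ tend to $\delta(K_\C)$ as $\sigma\to\infty$. If the noise has full support, then the supremum over $\sigma$ of either risk equals $\delta(T)$ if and only if $\C=\theta_0+T$ or $\C\subseteq\theta_0+W$.
\end{proposition}

So the boundedness hypothesis in \cite[Proposition 5.3]{FG} is not needed. This includes the epigraph of a parabola, for which simulations there suggested a larger limit.

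\appendix

\section{Proofs for Sections~\ref{sec:main} and~\ref{sec:examples}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\Delta$ be $m_f-m_g$ or $e_f-e_g$, and suppose that $\E\Delta(Z)=0$ for every two-valued noise. We show that $f=g$.

By \eqref{eq:upper}, $|\Delta(z)|\le\norm{z}^2$. Fix $z\neq0$ and $\epsilon>0$. Let $Z=z$ with probability $\epsilon/(1+\epsilon)$, and $Z=-\epsilon z$ otherwise. This is a noise, so
\[
|\Delta(z)|=|\Delta(-\epsilon z)|/\epsilon\le\epsilon\norm{z}^2 .
\]
Letting $\epsilon\downarrow0$ gives $\Delta\equiv0$. If $e_f=e_g$, then $\phi_f=\phi_g$ by \eqref{eq:integral}, and so $f=g$.

Suppose instead that $m_f=m_g$, that is, $\norm{p_f}=\norm{p_g}$. Fix $x_0$ and solve $\dot x_t=-p_f(x_t)$. The solution exists for all $t\ge0$ because $p_f$ is Lipschitz. By \eqref{eq:basic}, $\norm{x_t}$ is nonincreasing. Also $\int_0^\infty\norm{p_f(x_t)}^2dt\le\phi_f(x_0)$, so $p_f(x_{t_j})\to0$ along some sequence $t_j$. Convexity gives
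\[
\phi_g(x_{t_j})\le\inner{p_g(x_{t_j}),x_{t_j}}\le\norm{p_f(x_{t_j})}\,\norm{x_0}\to0 .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{d}{dt}(\phi_f-\phi_g)(x_t)=-\norm{p_f(x_t)}^2+\inner{p_g(x_t),p_f(x_t)}\le0 .
\]
Hence $(\phi_f-\phi_g)(x_0)\ge(\phi_f-\phi_g)(x_{t_j})\ge-\phi_g(x_{t_j})\to0$. So $\phi_f\ge\phi_g$. By symmetry $\phi_f=\phi_g$, and $f=g$.
\end{proof}

\begin{lemma}\label{lem:omega}
Every $f\in\Omega$ is infinite outside $K$ and vanishes on $K_0$.
\end{lemma}

\begin{proof}
Let $f_{\sigma_j}\to f$. If $f(u)<\infty$, there are $u_j\to u$ with $f_{\sigma_j}(u_j)$ bounded. Then $u_j\in T$ and $\inner{v,u_j}=O(\sigma_j)$, so $u\in K$. If $u=\alpha(\theta-\theta_0)$ with $\alpha\ge0$ and $\theta\in\C\cap(\theta_0+W)$, then $f_\sigma(u)=0$ for small $\sigma$, so $f(u)=0$. Such vectors are dense in $K_0$, and $f$ is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
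(i) Let $u=p_\sigma(z)\in T$ and $a=f_\sigma(u)=-\inner{v,u}/\sigma\ge0$. If $u=0$, both losses vanish. Otherwise \eqref{eq:basic} and \eqref{eq:cone} give, for $0\le\epsilon\le1$,
\[
\norm{u}+\frac{(1-\epsilon)a}{\norm{u}}\le\frac{\inner{z+\epsilon v/\sigma,u}}{\norm{u}}\le\norm{\Pi_T(z+\epsilon v/\sigma)} .
\]
The case $\epsilon=1$ bounds $m_\sigma(z)$. The square of the left-hand side is
\[
(1-\epsilon^2)\bigl(\norm{u}^2+2a\bigr)+\Bigl(\epsilon\norm{u}-\frac{(1-\epsilon)a}{\norm{u}}\Bigr)^2\ge(1-\epsilon^2)\,e_\sigma(z).
\]
Taking expectations proves the two bounds.

By \eqref{eq:cone}, $\norm{\Pi_T(z+tv)}$ is the maximum of $\inner{z,u}+t\inner{v,u}$ over $u\in T$ with $\norm{u}\le1$. It is therefore nonincreasing in $t\ge0$ and at least $\norm{\Pi_K(z)}$. Maximizers satisfy $-\norm{z}/t\le\inner{v,u}\le0$, so their cluster points as $t\to\infty$ lie in $K$. Thus $\norm{\Pi_T(z+tv)}\downarrow\norm{\Pi_K(z)}$. The remaining claims follow by dominated convergence, first letting $\sigma\downarrow0$ and then $\epsilon\downarrow0$.

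(ii) The upper bound follows from (i). For the lower bound let $f\in\Omega$, $p=p_f(z)$ and $u=\Pi_{K_0}(z)$. By Lemma~\ref{lem:omega} and the subgradient inequality, $0=f(tu)\ge\inner{z-p,tu-p}$ for all $t>0$. Letting $t\to\infty$ gives $\norm{u}^2=\inner{z,u}\le\inner{p,u}$. Hence $m_f(z)\ge\norm{\Pi_{K_0}(z)}^2$, and \eqref{eq:cluster} applies.

(iii) Under \eqref{eq:flat}, the points $u_\sigma=(\theta_\sigma-\theta_0)/\sigma$ satisfy $u_\sigma\to u$ and $f_\sigma(u_\sigma)\to0$. So every $f\in\Omega$ vanishes on $K$. By Lemma~\ref{lem:omega}, $\Omega=\{\iota_K\}$, and \eqref{eq:FG} follows.

Conversely, if either risk tends to $\delta(K)$, then $\bE$ does, by (ii). For $f\in\Omega$, inequality \eqref{eq:upper} with $S=K$ then forces $p_f(Z)=\Pi_K(Z)$ almost surely. Full support and continuity give $p_f=\Pi_K$, so $f=\iota_K$. Therefore $\C^\sharp/\sigma\to K\times\R_+$. For $u\in K$, the distance from $(u,0)$ to $\C^\sharp/\sigma$ thus tends to $0$, which is \eqref{eq:flat}.
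\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyp}]
The origin is a local, hence global, minimizer over $\C_j$ of the distance to $\theta^*$. Let $h_j$ be the penalty of $\C_j$ at level $\sigma_j$. On any bounded set, for large $j$, the value $h_j(x+y\nu)$ is $-dy/\sigma_j$ if this number is at least $g_j(x)$, and is $\infty$ otherwise. Thus $h_j(x+y\nu)\ge\max\{g_j(x),d|y|/\sigma_j\}$, which gives the $\liminf$ inequality in (P2). If $g(x)<\infty$, choose $x_j\to x$ with $g_j(x_j)\to g(x)$ and set $y_j=-\sigma_jg_j(x_j)/d$. Then $y_j\to0$ and $h_j(x_j+y_j\nu)=g_j(x_j)\to g(x)$.
\end{proof}

\section{Proofs for Section~\ref{sec:discussion}}\label{app:discussion}

\begin{proof}[Proof of Proposition~\ref{prop:df}]
Since $\E Z=0$, equations \eqref{eq:rep} and \eqref{eq:dist} give $\df(\sigma)=\E\inner{Z,p_\sigma(Z)}$ and $G(\sigma)=2\E\phi_\sigma(Z)$. Hence $\bE=2\df-G$. By \eqref{eq:integral} and \eqref{eq:scale},
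\[
G(\sigma)=\int_0^1\bE(s\sigma)\,ds=2\int_0^1s\df(s\sigma)\,ds .
\]
So if $\bE$ or $\df$ tends to $c$, then $G$ does.

Suppose that $G\to c$, and let $f_{\sigma_j}\to f\in\Omega$. By \eqref{eq:scale}, $2\E\phi_f(tZ)=\lim t^2G(t\sigma_j)=ct^2$ for all $t>0$. Differentiating at $t=1$, which is justified by $\norm{p_f(z)}\le\norm{z}$, gives $\E\inner{Z,p_f(Z)}=c$. This holds for every $f\in\Omega$, so $\df\to c$ and then $\bE\to c$. Finally $p_f(Z)\in K$, so \eqref{eq:cone} and the Cauchy--Schwarz inequality give $c^2\le\delta(K)\,\E m_f(Z)$ for every $f\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put $k=n-1$, and let $\psi$ stand for $2\phi$ or for $m$. We claim that for every constant $c$,
\begin{equation}\label{eq:tauber}
\lim_{\sigma\downarrow0}\E\psi_\sigma(Z)=c
\quad\Longleftrightarrow\quad
\lim_{\rho\downarrow0}k\,\E\psi_\rho(\omega)=c .
\end{equation}
By compactness and \eqref{eq:scale}, the left side holds if and only if $\E\psi_f(tZ)=ct^2$ for all $f\in\Omega$ and $t>0$. Likewise, the right side holds if and only if the function $h_f(t)=\E\psi_f(t\omega)-ct^2/k$ vanishes on $(0,\infty)$ for all $f\in\Omega$. Now $\psi_f(z)$ depends only on $\Pi_W(z)$, and $\Pi_W(Z)$ is distributed as $R\omega$ with $R^2\sim\chi^2_k$ independent of $\omega$. Therefore $\E\psi_f(tZ)-ct^2=\E h_f(tR)$, which is a positive multiple of
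\[
\int_0^\infty h_f(r)\,r^{k-1}\exp\bigl(-r^2/(2t^2)\bigr)\,dr .
\]
The function $h_f$ is continuous and $O(r^2)$. By uniqueness of the Laplace transform in the variable $r^2$, this integral vanishes for all $t$ if and only if $h_f\equiv0$. This proves \eqref{eq:tauber}.

(i) Let $x=\theta^*+\rho\omega$. By \eqref{eq:dist}, $\dist(x,\C)^2-d^2=\rho^2(1-2\phi_\rho(\omega))\in[0,\rho^2]$. Hence $\dist(x,\C)-d=O(\rho^2)$, uniformly in $\omega$, and
\[
dH(\rho)=k-2k\,\E\phi_\rho(\omega)+O(\rho^2).
\]
Combine this with \eqref{eq:tauber} for $\psi=2\phi$ and with Proposition~\ref{prop:df}.

(ii) The first statement is \eqref{eq:tauber} for $\psi=m$. Since $x-\Pi_\C(x)=\dist(x,\C)N(x)$, we have
\[
\omega-p_\rho(\omega)=\frac{d\,(N(x)-N(\theta^*))}{\rho}+O(\rho),
\qquad\text{so}\qquad
d^2Q(\rho)=k-2k\,\E\inner{\omega,p_\rho(\omega)}+B(\rho)+O(\rho).
\]
If $H$ exists, then $2k\,\E\phi_\rho(\omega)\to k-dH$. Proposition~\ref{prop:df}, applied to the noise $\omega$, shows that $k\,\E\inner{\omega,p_\rho(\omega)}$ has the same limit. Thus $B(\rho)=k-2dH+d^2Q(\rho)+o(1)$.

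(iii) One direction is Theorem~\ref{thm:main}. For the other, let $\bM\to c_1$ and $\bE\to c_2$, and let $w$ be a unit vector spanning $W$. For $f\in\Omega$ write $p_f(w)=\alpha w$ and $p_f(-w)=-\beta w$. By the proof of \eqref{eq:tauber}, we have $\alpha^2+\beta^2=2c_1$ and $\phi_f(tw)+\phi_f(-tw)=c_2t^2$. Differentiating at $t=1$ gives $\alpha+\beta=2c_2$. So $\alpha$ takes at most two values as $f$ ranges over $\Omega$. These values are the cluster points of the bounded continuous function $\sigma\mapsto\inner{w,p_\sigma(w)}$, and so form an interval. Hence $\alpha$ and $\beta$ do not depend on $f$, and $p_\sigma(\pm w)$ converge. By \eqref{eq:scale}, $p_\sigma$ converges on $W$. The maps $p_f$ with $f\in\Omega$ therefore agree on $W$, and hence everywhere. So $\Omega$ has one element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Fix a metric $D$ on $\F$. Let $\mathcal G$ be the countable family of functions $\max\{0,\ell_1,\dots,\ell_r\}$, where the $\ell_i$ are affine on $\R^n$ with rational coefficients and $\ell_i(0)\le0$. For a linear hyperplane $W$ write $g_W=g+\iota_W$. Every $f\in\F_W$ is an increasing limit of maxima of finitely many affine minorants on $W$, one of which is $0$. Increasing convergence and locally uniform convergence on $W$ both imply convergence in $\F_W$. Therefore $\{g_W:g\in\mathcal G\}$ is dense in $\F_W$.

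Let $\mathcal X$ be the set of pairs $(\C,\theta^*)$ with $\C$ compact and convex and $\theta^*\notin\C$. It is open in the product space. For $g\in\mathcal G$ and an integer $l\ge1$, let
\[
\mathcal O_{g,l}=\{(\C,\theta^*)\in\mathcal X:\ D(f_\sigma,g_W)<1/l\text{ for some }\sigma<1/l\}.
\]
The projection $\Pi_\C(x)$ is jointly continuous in $(\C,x)$. So, for fixed $\sigma$, both $f_\sigma$ and $W$ are continuous functions on $\mathcal X$. Also $g_W$ is continuous in $W$, because $g$ is continuous. Hence $\mathcal O_{g,l}$ is open.

To prove density, take $(\C,\theta^*)\in\mathcal X$ and translate so that $\theta_0=0$ and $\theta^*=d\nu$. Let $\C'$ be the convex hull of $\C$ and the half ball $\{u:\norm{u}\le\eta,\ \inner{\nu,u}\le0\}$. It is within $\eta$ of $\C$, it lies in the half space $\{\inner{\nu,\cdot}\le0\}$, and it agrees with this half space in the ball of radius $\eta$. Put
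\[
F_j(x)=\frac{g_W(jx)}{dj^2},\qquad \C_j=\C'\cap\Hyp(F_j).
\]
Since $g$ is Lipschitz and $g(0)=0$, we have $F_j(x)=O(\norm{x}/j)$ on $W$. So each interior point of $\C'$ lies in $\C_j$ for large $j$, and $\C_j\to\C'$ in the Hausdorff metric. Lemma~\ref{lem:hyp} with $\sigma_j=1/j$ shows that $(\C_j,\theta^*)\in\mathcal O_{g,l}$ for large $j$. As $\eta$ is arbitrary, $\mathcal O_{g,l}$ is dense.

On the intersection of all the $\mathcal O_{g,l}$, the closed set $\Omega\subseteq\F_W$ contains every $g_W$, and so equals $\F_W$. The complement of this intersection in $\mathcal X$ is meager in the product space. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kechris}, its section at a typical $\C$ is meager in $\R^n$.

Finally, the penalty $\frac\kappa2\norm{\cdot}^2+\iota_W$ has risks $\delta(W)/(1+\kappa)^2$ and $\delta(W)/(1+\kappa)$. As $\kappa$ ranges over $[0,\infty)$, each covers $(0,\delta(W)]$. The value $0$ comes from $\iota_{\{0\}}$, and larger values are excluded by \eqref{eq:upper}.
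\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Let $f_\sigma\to f$ and $\phi=\phi_f$. By \eqref{eq:scale}, $\phi$ is positively homogeneous of degree two. By Euler's identity,
\[
m=\E\norm{\nabla\phi(Z)}^2,\qquad e=\E\inner{Z,\nabla\phi(Z)}=2\E\phi(Z).
\]
We already know that $e^2/k\le m\le e$. The function $h=\sqrt{2\phi}$ is positively homogeneous with convex sublevel sets, so it is the support function of a compact convex set containing $0$. Let $u_0$ be a point of that set with the largest norm. Then $h$ is $\norm{u_0}$-Lipschitz, which gives $m\le\norm{u_0}^2e$. Also $h(z)\ge\inner{u_0,z}_+$, which gives $e\ge\norm{u_0}^2/2$. So $m\le2e^2$.

The function $\frac12\norm{\Pi_W(z)}^2-\phi(z)$ is again convex, nonnegative and homogeneous of degree two. Its pair of values is $(k-2e+m,\,k-e)$. Applying the last bound to it gives $m\le2e-k+2(k-e)^2$.

Conversely, fix $e\in[0,k]$, a hyperplane $W=\nu^\perp$ and a unit vector $w\in W$. Define
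\[
\phi^0(z)=
\begin{cases}
e\inner{w,z}_+^2,& e<\frac12,\\
\frac12\norm{\Pi_S(z)}^2,&\frac12\le e\le k-\frac12,\\
\frac12\norm{\Pi_W(z)}^2-(k-e)\inner{w,z}_+^2,& e>k-\frac12 .
\end{cases}
\]
Here $S\subseteq W$ is a convex cone with $\delta(S)=e$. One exists by continuity, since circular cones join a ray to a half space of $W$. In each case $2\E\phi^0(Z)=e$, and $\E\norm{\nabla\phi^0(Z)}^2$ equals the claimed upper bound. For $0\le s\le1$ let
\[
\phi^s=(1-s)\phi^0+\frac{se}{2k}\norm{\Pi_W(\cdot)}^2 .
\]
Along this path $e$ is constant, while $m$ moves continuously from the upper bound to $e^2/k$. By (P1), $\phi^s=\phi_f$ for some $f\in\F$. This $f$ is homogeneous of degree two and infinite outside $W$, because $f+\frac12\norm{\cdot}^2$ is the conjugate of $\phi^s$. For $\C=\Hyp(f)$ and $\theta^*=\nu$, Lemma~\ref{lem:hyp} gives $f_\sigma\to f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
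Let $\sigma_j\to\infty$. If $u_j\to u$ and $\theta_0+\sigma_ju_j\in\C$, then $u\in K_\C$ by convexity and closedness. For $u\in K_\C$ we have $f_{\sigma_j}(u)=-\inner{v,u}/\sigma_j\to0$. So $f_\sigma\to\iota_{K_\C}$ as $\sigma\to\infty$, which proves the first claim.

Both risks are at most $\delta(T)$. If $\C=\theta_0+T$, they tend to $\delta(T)$ as $\sigma\to\infty$. If $\C\subseteq\theta_0+W$, then $K_0=T$ and they tend to $\delta(T)$ as $\sigma\downarrow0$.

Conversely, suppose that either supremum is $\delta(T)$. Choose $\sigma_j\to\sigma\in[0,\infty]$ with $\bE(\sigma_j)\to\delta(T)$ and $f_{\sigma_j}\to f$. The penalty $f$ is infinite outside $T$, so \eqref{eq:upper} with $S=T$ and full support give $f=\iota_T$. If $\sigma=0$, then $T\subseteq K$ by Lemma~\ref{lem:omega}, so $\C\subseteq\theta_0+W$. Otherwise $f$ is $f_\sigma$ or $\iota_{K_\C}$, and in both cases $\theta_0+T\subseteq\C$.
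\end{proof}

\end{document}
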